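\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\bd}{\partial_\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The geometric triangle for Seiberg--Witten monopoles\\
through a non-local Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The Seiberg--Witten--Floer complex of a closed 3-manifold is built from
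gauge classes of monopoles, the critical points of a perturbed
Chern--Simons--Dirac functional. Carey, Marcolli and Wang \cite{CMW}
determined how these critical points change under Dehn surgery, following
Floer's scheme for instanton homology \cite{BD}. We give a short and
self-contained proof of their theorem.

Let $K$ be a knot in an oriented integral homology sphere $Y$, and let
$Y_1$ and $Y_0$ be the results of $+1$-surgery and $0$-surgery on $K$.
Write $\M_{Y_1}$ and $\M_{Y_0}(\s_k)$ for the moduli spaces of perturbed
monopoles, where $\s_k$, $k\in\Z$, are the $\spinc$ structures of $Y_0$.
Write $\M_{Y,\mu}$ for the moduli space on $Y$ when the surgery
perturbation of \cite[\S5]{CMW} is also present. A star denotes the
irreducible part.

\begin{The}[{\cite[Theorem 1.1]{CMW}}]\label{main}
There are metrics and perturbations on $Y$, $Y_1$ and $Y_0$ for which all
critical points are non-degenerate and there is a bijection of finite sets
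\[
\M_{Y,\mu}\;\cong\;\M_{Y_1}\;\sqcup\;\bigsqcup_{k\in\Z}\M_{Y_0}(\s_k).
\]
It takes the unique reducible on $Y$ to the unique reducible on $Y_1$.
There are no reducibles on $Y_0$.
\end{The}

The data are of the same kind as in \cite{CMW}. The three metrics agree on
the knot complement $V$ and have a long flat neck $[1,r]\times T^2$. The
three equations share an exact perturbation, which comes from a 1-form $b$
and is supported off the solid torus. In the solid torus, $Y$ carries the
surgery perturbation given by a function $f$, and $(Y_0,\s_0)$ carries a
non-exact perturbation of small size $\eta$.

The proof in \cite{CMW} analyses all finite energy monopoles on $V$ with
a cylindrical end, and then glues. It uses the {\L}ojasiewicz--Simon
inequality, exponential decay estimates, a center manifold, a unique
continuation lemma of Taubes for the linearized equations, and the theory
of small eigenvalues on long necks. Cutting and gluing along a torus also
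appears in the work of Chen \cite{Chen}, Lim \cite{Lim} and Nicolaescu
\cite{Nic}, and Marcolli and Wang \cite{MW} apply the analysis of
\cite{CMW} to more general 3-manifolds. The exact triangle of \cite{KMOS}
is a statement about homology groups, and does not identify critical sets.

We use none of these results. Two observations replace them. First, the
maximum principle gives $|\psi|\le C/s$ for every monopole, where $s$ is
the coordinate along the neck. The curvature is therefore $O(s^{-2})$,
which is integrable. Second, the connection can then be recovered by
integrating the curvature along the neck, with no Coulomb condition and
hence no small eigenvalues. What remains is a fixed point equation for the
spinor, together with two real parameters. For all three manifolds it is
\emph{the same equation on the same Banach space, up to an error
$O(1/r)$}. The manifolds differ only in the plane curve on which the two
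parameters must lie.

In section 2 we carry out this reduction. In section 3 we study the
equation for $r=\infty$. Its non-zero solutions, up to phase, form a space
$\M_V^*$ of monopoles with a map $\bd:\M_V^*\to\R^2\setminus\Theta$, where
$\Theta=(2\Z+1)^2$. The coordinates $(u,v)$ on $\R^2$ are the logarithmic
holonomies at infinity around the longitude and the meridian.

\begin{The}\label{structure}
For generic $b$, the space $\M_V^*$ is a transversally cut out
$1$-manifold, and the following hold.
\begin{enumerate}
\item[(a)] The function $u\circ\bd$ is bounded, and the translation
$(u,v)\mapsto(u,v+2)$ lifts to a diffeomorphism of $\M_V^*$.
\item[(b)] The map $\bd$ is proper over $\R^2\setminus(\Theta\cup\Sigma)$,
where $\Sigma$ is a closed subset of the axis $u=0$ which does not contain
$(0,\pm1)$.
\item[(c)] The map $\bd$ is transverse to the lines $v-u\in2\Z+1$ and
$u\in2\Z$, and its image misses the points $(2k,\pm1)$, $k\in\Z$.
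\end{enumerate}
\end{The}

In section 4 we return to finite $r$ by the inverse function theorem. Put
$u_k=2k$ for $k\ne0$ and $u_0=\eta$. To each of $Z=Y$, $Y_1$, $(Y_0,\s_k)$
we attach a curve $L_Z$, given respectively by
\begin{equation}\label{lines}
\{v=f'(u)\},\qquad \{v-u=1\},\qquad \{u=u_k,\ -1\le v<1\}.
\end{equation}

\begin{The}\label{gluing}
Let $b$ be as in Theorem \ref{structure}. Suppose that $L_Z$ misses
$\Sigma$, is transverse to $\bd$, and has no end point in the image of
$\bd$. Then for all large $r$ every monopole on $Z$ is non-degenerate, and
the irreducible ones are in bijection with the finite set $\bd^{-1}(L_Z)$.
As $r\to\infty$, each converges on $V$ to the corresponding point of
$\M_V^*$.
\end{The}

In section 5 we take $f'$ to be a sawtooth and deduce Theorem \ref{main}.
Theorems \ref{structure} and \ref{gluing} stand in for the structure and
gluing theorems of \cite{CMW}. That paper also describes the monopoles
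asymptotic to $\Theta$ and compares relative gradings. Its main theorem
asserts nothing about either, and we do not treat them.

\medskip\noindent{\bf Sources.}
The surgery perturbation, the curves \eqref{lines} and the sawtooth
argument are those of \cite{CMW}, after Floer \cite{BD}. Lemma \ref{apriori}
combines the usual pointwise estimate \cite{KM} with a barrier of the type
introduced by Keller and Osserman \cite{Ke,Os}. The rate $1/s$ appears in
\cite[\S3.2]{CMW}, where it is read off from the center manifold. The
weight in Lemma \ref{green} is the device of Combes and Thomas \cite{CT}.
The transversality arguments follow the standard pattern, as in
\cite[\S1.1]{Chen}. Filling a flat torus by means of a screw motion is
familiar from the Gromov--Thurston $2\pi$ theorem \cite{BH}.

Besides Hodge theory and interior elliptic estimates, we quote two
theorems. One is unique continuation \cite{Ar}: a harmonic spinor for a
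smooth connection on a connected manifold is zero if it vanishes on a
non-empty open set. The other is the Sard--Smale theorem \cite{Sm}: the
regular values of a smooth Fredholm map between second countable Banach
manifolds form a residual set.

\section{Seiberg--Witten equations on the three fillings}

We use the conventions of \cite{CMW}, rescaled so that forms are real.
Thus $A$ is a connection on the determinant of the spinor bundle $W$, and
$\rho$ is Clifford multiplication. For a real 1-form $a$ we abbreviate
$A+2\pi i a$ to $A+a$, and we put
\[
F(A)=F_A/2\pi i,\qquad a\cdot\psi=\pi i\rho(a)\psi .
\]
Then $F(A+a)=F(A)+da$, and the Dirac operator satisfies
$D_{A+a}\psi=D_A\psi+a\cdot\psi$. The quadratic term of the monopole
equations is the real 2-form $q(\psi)=*\sigma(\psi,\psi)/2\pi i$. It is
characterized by
\begin{equation}\label{q}
4\pi^2\,a\wedge q(\psi)=-\la a\cdot\psi,\psi\ra\,d\mathrm{vol}
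\quad\text{for all $a$.}
\end{equation}
If $D_A\psi=0$ then $q(\psi)$ is closed, because
$\int\la dh\cdot\psi,\psi\ra=\int\la D_A(\pi ih\psi),\psi\ra=0$ for every
real test function $h$. With $\kappa$ the scalar curvature, we have
\begin{equation}\label{weitz}
D_A^2\phi=\nabla_A^*\nabla_A\phi+\tfrac{\kappa}{4}\phi-(*F(A))\cdot\phi,
\qquad (*q(\psi))\cdot\psi=-\tfrac14|\psi|^2\psi .
\end{equation}

\subsection{Metrics and $\spinc$ structures}

Identify $\partial V$ with $T^2=\R^2/\Z^2$, with the metric $dx^2+dy^2$,
so that the Seifert longitude $l$ is the $x$-circle and the meridian $m$
is the $y$-circle. Orient them so that $Y$, $Y_1$, $Y_0$ are the fillings
along $\gamma=m$, $m-l$, $l$. Extend the metric over $V$, as a product
near the boundary.

Give the disc $D^2$ a smooth metric $dt^2+R(t)^2d\varphi^2$ with $R''\le0$
and with $2\pi R$ equal to the length of $\gamma$ near the boundary. The
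flat torus $T^2$ is the quotient of $\partial D^2\times\R$ by a screw
motion, with $\partial D^2$ mapping to $\gamma$. Let $N$ be the quotient
of $D^2\times\R$ by the same motion. For $Y$ this is the product
$D^2\times S^1$. On $N$ put
\[
\mu=-\tfrac1{2\pi}R''\,dt\wedge d\varphi .
\]
This closed form vanishes near $\partial N$ and has integral $1$ over
$D^2$. Since $\kappa=4\pi|\mu|$ on $N$,
\begin{equation}\label{positive}
\tfrac\kappa4|\phi|^2-p\,\la(*\mu)\cdot\phi,\phi\ra\ge0
\quad\text{on $N$, whenever $|p|\le1$.}
\end{equation}
A constant 1-form $\alpha$ on $T^2$ extends over $N$ on replacing
$d\varphi$ by $(1-R')d\varphi$. The extension satisfies
$d\alpha=(\int_\gamma\alpha)\,\mu$.

Let $V(r)=V\cup([1,r]\times T^2)$ and $Z(r)=V(r)\cup N$. We also write
$Z(\infty)=V(\infty)$ for $V$ with an infinite cylinder, and there we set
$\mu=0$. Let $s$ be the coordinate on the cylinder, extended by $1$ on $V$
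and by $r$ on $N$. Fix a smooth $\beta:\R\to[0,1]$ equal to $1$ on
$(-\infty,-\frac23]$ and to $0$ on $[-\frac13,\infty)$. Put
\[
\beta_n=\beta(s-n),\qquad \beta_\infty=1,\qquad \chi=\beta_2 .
\]
From now on $5\le r\le\infty$, and constants $C$ do not depend on $r$. For
measurable spinors or forms on $Z(r)$ we use the norms
\[
\|\phi\|_{(n)}=\operatorname{ess\,sup}\,s^n|\phi|,\qquad n=1,2,
\]
and we call the resulting Banach spaces $E_n$. Note that
$E_2\subset E_1\subset L^2$.

Choose 1-forms $\alpha_l,\alpha_m$ on $V(\infty)$ which equal $dx,dy$ on
the cylinder, with $\alpha_m$ closed. The form $\tau=d\alpha_l$ is
supported in $V$. It has integral $1$ over a Seifert surface, and
$\int\alpha_m\wedge\tau=\pm1$. Give $V(\infty)$ the spin structure of $Y$,
let $A_0$ be the trivial connection on $\det W$, and set
\[
A_\xi=A_0+u\alpha_l+v\alpha_m,\qquad D_\xi=D_{A_\xi},\qquad \xi=(u,v)\in\R^2 .
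\]
The spin structure is the bounding one along $l$ and along $m$, since
these curves bound a Seifert surface and a disc. So on $T^2$ the spinor
connection of $A_\xi$ is flat, with scalar holonomies $-e^{-\pi iu}$ along
$l$ and $-e^{-\pi iv}$ along $m$. It is trivial exactly when $\xi\in\Theta$.

The pair $(W,A_\xi)$ extends over $N$ with flat determinant when the
spinor holonomy along $\gamma$ is $-1$. We make this extension at
$\xi_0=(0,0)$ for $Y$, at $\xi_0=(0,1)$ for $Y_1$, and at $\xi_0=(2k,0)$
for $Y_0$. In the last case $F(A_{\xi_0})=2k\tau$, so each $\spinc$
structure of $Y_0$ arises from exactly one $k$; this is $\s_k$. For other
$\xi$ we extend the constant form $A_\xi-A_{\xi_0}$ as above. Then on
$Z(r)$
\begin{equation}\label{ref}
F(A_\xi)=u\tau+\ell(\xi)\mu,\qquad \ell(\xi)=v,\quad v-u-1,\quad u-2k
\end{equation}
in the three cases. The strip $|\ell|<1$ is disjoint from $\Theta$.

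\subsection{A pointwise estimate}

Choose smooth compactly supported 1-forms $b^1,b^2,\dots$ on $V(\infty)$
whose span is uniformly dense among all such forms. Scale them so that
$s^2|\nabla^jb^n|\le1$ for $0\le j\le n$. Let $\B$ be the Banach space of
absolutely summable real sequences $(t_n)$. A point of $\B$ gives a smooth
form $b=\sum t_nb^n$, which is $O(s^{-2})$ together with each of its
derivatives. Put $b_r=\beta_rb$.

Let $0<\eta<1$, and let $f:\R\to\R$ be smooth, with $|f'|<1$ and $f''$
bounded. The monopole equations on $Z(r)$ are
\begin{equation}\label{SW}
D_A\psi=0,\qquad F(A)=q(\psi)+db_r+p\,\mu .
\end{equation}
Here $p=0$ on $Y_1$ and on $(Y_0,\s_k)$ for $k\ne0$, and $p=\eta$ on
$(Y_0,\s_0)$. On $Y$,
\[
p=f'(T_z(A)),\qquad T_z(A)=\int_{\{z\}\times S^1}(A-A_0),\quad z\in D^2 .
\]
This is the surgery perturbation of \cite{CMW}, obtained by adding a
multiple of $\int_{D^2}f(T_z(A))\mu$ to the Chern--Simons--Dirac
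functional. A monopole is \emph{non-degenerate} if every solution of the
linearized equations is tangent to its gauge orbit. Since $T_z(A)$ is as
regular as $A$, elliptic regularity lets us work with smooth solutions,
both of \eqref{SW} and of its linearization.

\begin{Lem}\label{apriori}
Let $(A,\psi)$ solve \eqref{SW}, with $\psi\to0$ at infinity if
$r=\infty$. Then $|\psi|\le C/s$, where $C$ depends only on $b$ and on the
metric of $V$.
\end{Lem}

\begin{proof}
Put $w=|\psi|^2$ and $\Delta=d^*d$. By \eqref{weitz} and \eqref{positive},
\[
\Delta w+\tfrac12w^2\le C_0\,s^{-2}w ,
\]
where $C_0$ accounts for $db_r$ and for the scalar curvature of $V$. Let
$B=s^{-2}+(2r-s)^{-2}$ if $r<\infty$, and $B=s^{-2}+\epsilon$ with
$\epsilon>0$ if $r=\infty$. As a function of $s$, it is decreasing and
satisfies $B''\le6B^2$. The ratio $w/B$ attains its maximum $M$ at some
point, and we claim that $\Delta w\ge-6MB^2$ there.

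If the point lies in $V$, it is a maximum of $w$, so $\Delta w\ge0$. In
the interior of the neck or of $N$, the claim is the second derivative
test for the minimum of $MB-w$. On $\partial N$ the same test applies from
the side of the neck, since $B'(r)=0$ makes $MB-w$ of class $C^1$ across
$\partial N$.

At this point, therefore, $\frac12M^2B^2\le(C_0+6)MB^2$. Hence
$w\le(2C_0+12)B$ everywhere. For $r<\infty$ we have $B\le2s^{-2}$, and for
$r=\infty$ we let $\epsilon\to0$.
\end{proof}

\subsection{Elimination of the connection}

\begin{Lem}\label{primitive}
There are linear maps which assign to a $2$-form $\omega\in E_2$ on $Z(r)$
a $1$-form $P\omega$, vanishing along the core of $N$, and a number
$c(\omega)$, with the following properties.
\begin{enumerate}
\item[(a)] $\|P\omega\|_{(1)}+|c(\omega)|\le C\|\omega\|_{(2)}$.
\item[(b)] If $\omega$ is smooth and closed, then
$dP\omega=\omega-c(\omega)\tau$.
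\item[(c)] Let $r<\infty$, and let $a$ be a smooth $1$-form with zero
period on the core and $da=\omega-u\tau$. Then $u=c(\omega)$ and
$a-P\omega$ is exact.
\item[(d)] Let $\omega_r$ on $Z(r)$ and $\omega_\infty$ on $V(\infty)$
agree on $V(r)$ and have norm at most $1$ in $E_2$. Then
$|P\omega_r-P\omega_\infty|+|c(\omega_r)-c(\omega_\infty)|\le C/r$ on
$V(r)$.
\item[(e)] If $r=\infty$, then $c(\omega)=\pm\int\alpha_m\wedge\omega$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $r<\infty$ let $H$ be the homotopy operator of the Poincar\'e lemma
for the radial retraction of the solid torus $Z(r)\setminus V$ onto its
core. Over $N$ it is independent of $r$ and bounded on $L^\infty$. On the
neck,
\[
H\omega=H\omega|_{\partial N}-\int_s^r\iota_{\partial_s}\omega\;ds' .
\]
For $r=\infty$ define $H$ by this formula without its first term. Then
$|H\omega|\le C\|\omega\|_{(2)}/s$, and in the situation of (d) we have
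$|H\omega_r-H\omega_\infty|\le C/r$ on the neck. For closed $\omega$ we
have $dH\omega=\omega$, because $\omega$ pulls back to zero on the core,
or tends to zero at infinity.

It remains to extend this primitive over $V$. Put
\[
\omega'=\chi\omega+d\chi\wedge H\omega,\qquad
c(\omega)=\int\alpha_m\wedge\omega'\Big/\int\alpha_m\wedge\tau .
\]
The form $\omega'$ is supported in $V(2)$, so we may regard it as a form
on the fixed homology sphere $Y(4)$. There let
$a_0=d^*\Delta^{-1}(\omega'-c(\omega)\tau)$, with $\Delta$ the Hodge
Laplacian. On the solid torus $U=\{s\ge3\}\subset Y(4)$, let $h$ be the
function of mean zero which minimizes $\|a_0-dh\|_{L^2(U)}$. Elliptic
estimates bound $\sup|a_0|$, and every $C^j$ norm of $a_0$ and $h$ on $U$,
by a multiple of $\sup|\omega'|$. Define
\[
P\omega=(1-\chi)H\omega+\beta_4a_0+h\,d\beta_4 .
\]
The last two terms are supported in $V(4)$, so this is a form on $Z(r)$.
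Parts (a) and (d) follow from the bounds on $H$.

If $\omega$ is closed, then $\omega'=\omega-d((1-\chi)H\omega)$ is closed,
so $da_0=\omega'-c(\omega)\tau$. Thus $a_0$ is closed on $U$ and
$\int_{V(3)}\alpha_m\wedge da_0=0$. By Stokes' theorem the period of $a_0$
along $l\subset\partial U$ is zero, so $a_0=dh$ on $U$. The last two terms
of $P\omega$ then add up to $a_0-d((1-\beta_4)h)$, which proves (b).

In (c) we have $d(a-P\omega)=(c(\omega)-u)\tau$. On the solid torus
$Z(r)\setminus V$ the form $a-P\omega$ is closed with zero period, so its
integral along $l$ vanishes. Stokes' theorem on a Seifert surface gives
$u=c(\omega)$. So $a-P\omega$ is closed, and it is exact because the core
generates $H_1(Z)$.

For (e), an integration by parts in $s$ gives
$\int\alpha_m\wedge d\chi\wedge H\omega=\int(1-\chi)\,\alpha_m\wedge\omega$.
\end{proof}

On $Y(r)$ with $r<\infty$, let $e_z$ be the integral of $q(\psi)$ over the
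annulus $[0,z]\times S^1\subset N$, and put
\[
Q=q(\psi)+\bigl(f'(u+e_z)-f'(u)\bigr)\mu .
\]
In all other cases put $Q=q(\psi)$. Since
$|e_z|\le Cr^{-2}\|\psi\|_{(1)}^2$, we have
$\|Q\|_{(2)}\le C\|\psi\|_{(1)}^2$. The \emph{reduced equations} for
$(\xi,\psi)\in\R^2\times E_1$ are
\begin{equation}\label{reduced}
D_\xi\psi+(b_r+PQ)\cdot\psi=0,\qquad u=c(Q).
\end{equation}
Their weak solutions are smooth. Indeed $\psi$ is H\"older continuous by
the $L^p$ estimate, $Q$ and $PQ$ are of class $C^{j,1/2}$ whenever $\psi$
is, and Schauder's estimate then gains a derivative. For $r=\infty$ the
induction also shows that the $C^{j,1/2}$ norms of $\psi$, $Q$ and $PQ$ on
unit balls are $O(s^{-1})$, $O(s^{-2})$ and $O(s^{-1})$, which justifies
differentiating the integral in $H$.

\begin{Pro}\label{reduction}
Let $r<\infty$. The map $(\xi,\psi)\mapsto(A_\xi+b_r+PQ,\psi)$ induces a
bijection from the solutions of \eqref{reduced} with $\xi\in L_Z$, modulo
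constant phases, to the gauge classes of solutions of \eqref{SW}. The
monopole is non-degenerate if every solution $(\dot\xi,\dot\psi)$ of the
linearization of \eqref{reduced}, with $\dot\xi$ tangent to $L_Z$, is a
real multiple of $(0,i\psi)$.

For $r=\infty$ the same map takes all solutions of \eqref{reduced} to
solutions of \eqref{SW}.
\end{Pro}

\begin{proof}
We first use only gauge transformations of the form $e^{ih}$, and for
$Y_0$ we replace $L_Z$ by the whole line $u=u_k$. The period of
$A_\xi-A_{\xi_0}$ on the core maps $L_Z$ diffeomorphically onto $\R$. So
every connection is uniquely of the form
\[
A=A_\xi+b_r+a,\qquad \xi\in L_Z,\qquad \int_{\rm core}a=0,
\]
and $e^{ih}$ changes neither $\xi$ nor $Q$. We claim that the curvature
equation in \eqref{SW} is equivalent to
\begin{equation}\label{curv}
da=Q-u\tau .
\end{equation}
By \eqref{ref}, that equation reads $da=q(\psi)+(p-\ell(\xi))\mu-u\tau$.
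On $Y_1$ and $Y_0$ we have $p=\ell(\xi)$, which proves the claim. On $Y$
we have $\ell(\xi)=f'(u)$. Since $\mu$ vanishes on the annuli
$[0,z]\times S^1$, either equation gives $T_z(A)=u+e_z$ by Stokes'
theorem, and then the two equations coincide.

If $(\xi,\psi)$ solves \eqref{reduced}, then $q(\psi)$ is closed, and so
is $Q$. By Lemma \ref{primitive}(b), $a=PQ$ solves \eqref{curv}. This
also applies when $r=\infty$. Conversely, for a monopole,
Lemma \ref{primitive}(c) gives $u=c(Q)$ and shows that $a-PQ$ is exact.
So a gauge transformation $e^{ih}$, unique up to a constant, makes $a=PQ$.

On $Y$ and $Y_1$ every gauge transformation has the form $e^{ih}$. On
$Y_0$ the group of components of the gauge group is generated by a map $g$
with $g^{-1}dg=-2\pi i\alpha_m$. This map adds $2\alpha_m$ to $A$ and
$(0,2)$ to $\xi$, which accounts for the condition $-1\le v<1$ in
\eqref{lines}.

Finally, a solution of the linearization of \eqref{SW} satisfies
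$d\dot a=\dot Q-\dot u\tau$, by the same use of Stokes' theorem. By
Lemma \ref{primitive}(c), $\dot u=c(\dot Q)$, and an infinitesimal gauge
transformation, which does not change $\dot Q$, makes $\dot a=P\dot Q$.
Then $(\dot\xi,\dot\psi)$ solves the linearization of \eqref{reduced}. If
it is a multiple of $(0,i\psi)$, then $\dot Q=0$ and $\dot A=0$, so the
solution is tangent to the gauge orbit.
\end{proof}

By Lemmas \ref{apriori} and \ref{primitive}(a), the solutions in
Proposition \ref{reduction} satisfy
\begin{equation}\label{bound}
\|\psi\|_{(1)}+|u|\le C,
\end{equation}
with $C$ independent of $r$ and of $k$.

\subsection{The fixed point equation}

Let $\xi$ range over a compact subset of the strip $|\ell|<1$ if
$r<\infty$, or of $\R^2\setminus\Theta$ if $r=\infty$.

\begin{Lem}\label{green}
The operator $\hat D=D_\xi+i\chi:L^2_1\to L^2$ is invertible. Its inverse
$G_\xi$ is bounded on $E_1$ and on $E_2$, uniformly in $r$ and $\xi$, and
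$G_\xi:E_2\to E_1$ is compact.
\end{Lem}

\begin{proof}
Unmarked norms are $L^2$ norms. On each torus of the neck, Fourier series
give
$\int|\nabla\phi|^2\ge\pi^2\operatorname{dist}(\xi,\Theta)^2\int|\phi|^2$.
Apply the Poincar\'e inequality to $|\phi|$ on $V$ and on $N$, each with a
unit length of neck attached, and use $|d|\phi||\le|\nabla\phi|$. This
gives $\|\phi\|\le C\|\nabla\phi\|$ on all of $Z(r)$. By \eqref{positive}
and \eqref{ref}, the curvature terms in the Weitzenb\"ock formula for
$D_\xi$ are non-negative outside $V$. Hence
\[
\|\phi\|^2\le C\Bigl(\|D_\xi\phi\|^2+\int\chi|\phi|^2\Bigr)
\le C'\Bigl(\|\hat D\phi\|^2+\int\chi|\phi|^2\Bigr).
\]
The metric is complete, so $D_\xi$ is self-adjoint, and
\[
\int\chi|\phi|^2=\Bigl|\operatorname{Im}\int\la\hat D\phi,\phi\ra\Bigr|
\le\|\hat D\phi\|\,\|\phi\|.
\]
It follows that $\|\phi\|\le C_1\|\hat D\phi\|$. The same holds for the
adjoint $D_\xi-i\chi$, so $\hat D$ is invertible.

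Let $\zeta\in E_n$ and $\phi=G_\xi\zeta$. Fix a point, let $s_0$ be the
value of $s$ there, and put $w=e^{-|s-s_0|/(2C_1)}$. Since
$\hat D(w\phi)=w\zeta+\rho(dw)\phi$, we have
$\|w\phi\|\le C_1\|w\zeta\|+\frac12\|w\phi\|$. Using
$s_0/s\le1+|s-s_0|$, we obtain
\[
\|w\phi\|\le2C_1\|w\zeta\|\le Cs_0^{-n}\|\zeta\|_{(n)} .
\]
The interior $L^p$ estimate now bounds the $C^{0,1/2}$ norm of $\phi$, on
a ball of fixed radius about the point, by $Cs_0^{-n}\|\zeta\|_{(n)}$.
This proves boundedness on $E_n$. Compactness follows from the case $n=2$
and the Arzel\`a--Ascoli theorem.
\end{proof}

The forms $\alpha_l$ and $\alpha_m$ are bounded, so the Neumann series
shows that $G_\xi$ is smooth in $\xi$, with derivatives bounded uniformly
in $r$. For $\lambda\in\R$ and $\psi\in E_1$ define
\begin{equation}\label{F}
\F_r(\xi,\lambda,\psi)=
\Bigl(\psi+G_\xi\bigl[(b_r+PQ)\cdot\psi+i(\lambda-1)\chi\psi\bigr],\;
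u-c(Q)\Bigr)\in E_1\times\R .
\end{equation}
The bracket is a smooth map into $E_2$, bounded on bounded sets. So, as a
function of $\psi$, the first component is the identity plus a compact
map, and the same is true of its derivative.

The variable $\lambda$ only compensates for the phase symmetry. The first
component vanishes exactly when
$D_\xi\psi+(b_r+PQ)\cdot\psi+i\lambda\chi\psi=0$. Pairing this with $\psi$
and taking imaginary parts gives $\lambda\chi\psi=0$. If $\psi\ne0$,
unique continuation then forces $\lambda=0$. Thus \emph{the zeros of
$\F_r$ with $\psi\ne0$ are the triples $(\xi,0,\psi)$ in which
$(\xi,\psi)$ solves \eqref{reduced}}.

\section{Monopoles on the knot complement}

In this section $r=\infty$. Define
\[
\M_V^*=\{(\xi,\lambda,\psi):\ \xi\notin\Theta,\ \psi\ne0,\
\F_\infty(\xi,\lambda,\psi)=0\}/U(1),\qquad \bd[\xi,\lambda,\psi]=\xi .
\]
Let $\Sigma$ be the set of points $\xi=(0,v)$ at which the operator
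\begin{equation}\label{linear}
\psi\longmapsto\psi+G_\xi[b\cdot\psi-i\chi\psi]
\end{equation}
is not invertible on $E_1$. This set is closed.

\subsection{Compactness and transversality}

\begin{Lem}\label{compact}
Let $\xi\notin\Theta\cup\Sigma$. Let $\Phi_n:E_1\to E_1\times\R$ be maps
whose first components vanish at $0$, and which converge to
$\Phi=\F_\infty(\xi,0,\cdot)$ in $C^1$ on bounded sets. Then every bounded
sequence $\psi_n\ne0$ with $\Phi_n(\psi_n)=0$ has a subsequence converging
to some $\psi\ne0$ with $\Phi(\psi)=0$.
\end{Lem}

\begin{proof}
We have $\Phi(\psi_n)\to0$, and the first component of $\Phi$ is the
identity plus a compact map. So a subsequence converges to a zero $\psi$
of $\Phi$. Suppose that $\psi=0$. Then $u=c(0)=0$. Since $\xi\notin\Sigma$,
the derivative \eqref{linear} of the first component of $\Phi$ at $0$ is
invertible. For large $n$ the first component of $\Phi_n$ is then
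injective on a fixed ball about $0$. This is impossible, since it vanishes
at both $0$ and $\psi_n$.
\end{proof}

\begin{Lem}\label{onto}
At a zero of $\F_\infty$ with $\psi\ne0$, the derivative of $\F_\infty$
with respect to $(b,\lambda,\psi)\in\B\times\R\times E_1$ is surjective.
\end{Lem}

\begin{proof}
Put $A=A_\xi+b+PQ$. The $\psi$-derivative of the first component is
$1+G_\xi\K$, where $\K:E_1\to E_2$ is the derivative of the bracket in
\eqref{F}. So the range is closed. Suppose that a real functional
$(\Lambda,t)$ on $E_1\times\R$ annihilates it. Define a distributional
spinor $\phi$ by
\[
\int\operatorname{Re}\la\zeta,\phi\ra=\Lambda G_\xi\zeta
\quad\text{for test spinors $\zeta$.}
\]

Varying $b$ and using uniform density, we find that
$\int\operatorname{Re}\la a\cdot\psi,\phi\ra=0$ for every test form $a$.
Next vary $\psi$ by a test spinor $\dot\psi$. The first component varies
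by $G_\xi[D_A\dot\psi+P\dot Q\cdot\psi]$, and $P\dot Q$ is a test form. So
$\int\operatorname{Re}\la D_A\dot\psi,\phi\ra=t\,c(\dot Q)$. By \eqref{q}
and Lemma \ref{primitive}(e), this says that
\[
D_A\phi=t'\,\alpha_m\cdot\psi,\qquad t'=\pm t/2\pi^2 .
\]
In particular $\phi$ is smooth.

Pass to the infinite cyclic cover of $V(\infty)$, which is connected.
There $\alpha_m=dy$ for a function $y$, and $\phi'=\phi-\pi it'y\psi$ is
harmonic. Take a ball on which $\psi$ has no zeros. At each of its points
the vectors $a\cdot\psi$ span the real orthogonal complement of $i\psi$.
So on this ball $\phi'=ih\psi$ with $h$ real, and $D_A\phi'=0$ makes $h$
constant. By unique continuation,
\[
\phi=i(h+\pi t'y)\psi
\]
on the whole cover. Deck transformations preserve $\phi$ and $\psi$ and
shift $y$, so $t=0$. Varying $\lambda$ gives $h\int\chi|\psi|^2=0$, so
$\phi=0$.

Finally $\Lambda=-\Lambda G_\xi\K=\Lambda G_\xi\K G_\xi\K$. The image of
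$\K G_\xi\K$ consists of continuous spinors in $E_2$, and these are limits
in $E_1$ of test spinors. Hence $\Lambda=0$.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}

The bound in (a) is \eqref{bound}. The translation lifts to
$\psi\mapsto g\psi$, where $g^{-1}dg=-2\pi i\alpha_m$, because
$D_{\xi+(0,2)}(g\psi)=gD_\xi\psi$ and $q(g\psi)=q(\psi)$. Properness in
(b) follows from \eqref{bound} and Lemma \ref{compact}, applied to
$\Phi_n=\F_\infty(\xi_n,0,\cdot)$ with $\xi_n\to\xi$.

By Lemma \ref{onto}, the union of the spaces $\M_V^*$ over all $b\in\B$ is
a Banach manifold on which $\bd$ is a submersion. It is second countable,
since its spinors are continuous and $O(s^{-2})$ by \eqref{F}, and so lie
in a separable subspace of $E_1$. Its projection to $\B$ is Fredholm of
index $1$: there are three real variables $\xi,\lambda$, one real equation,
and a quotient by $U(1)$. Apply the Sard--Smale theorem to this
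projection, and to its restrictions to the preimages under $\bd$ of the
countably many lines and points in (c). For generic $b$, the space
$\M_V^*$ is then a transversally cut out 1-manifold, and $\bd$ is
transverse to these lines and points. In particular it misses the points.

It remains to arrange that $(0,\pm1)\notin\Sigma$. Fix $\xi=(0,\pm1)$ and
consider the map
\[
(b,\lambda,\psi)\longmapsto\psi+G_\xi[b\cdot\psi+i(\lambda-1)\chi\psi].
\]
The proof of Lemma \ref{onto}, with $P$ and $c$ omitted, shows that its
derivative is surjective at zeros with $\psi\ne0$. So for generic $b$
these zeros $(\lambda,\psi)$ form a manifold of real dimension $1$. The
group $\CC^*$ acts freely on it, so it is empty. Thus \eqref{linear} is
injective, and it is invertible because its index is zero. \qed

\section{Gluing by the inverse function theorem}

\subsection{Convergence of the equations on a long neck}

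The complement of the core in $N$ is diffeomorphic to
$[r,\infty)\times T^2$, and the core has measure zero. Cover such a
diffeomorphism by a unitary isomorphism of spinor bundles, and use it to
transport $s\psi$. This identifies the space $E_1$ of spinors on $Z(r)$
with the space $E_1$ of spinors on $V(\infty)$, by a complex linear
isometry which is the identity over $V(r)$. All the maps $\F_r$ now act on
one Banach space.

\begin{Pro}\label{convergence}
As $r\to\infty$, $\F_r\to\F_\infty$ in $C^1$, uniformly for $\xi$ in a
compact subset of the strip $|\ell|<1$ and $(\lambda,\psi)$ in a bounded
set.
\end{Pro}

\begin{proof}
Let $\zeta_r$ be the bracket in \eqref{F}, and let $\phi_r=G_\xi\zeta_r$
on $Z(r)$. The forms $Q$ on $Z(r)$ and on $V(\infty)$ are bounded in $E_2$
and agree on $V(r)$. By Lemma \ref{primitive}(d), the second components of
$\F_r$ and $\F_\infty$ differ by $O(1/r)$, and
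$|\zeta_r-\zeta_\infty|\le C/(rs)$ on $V(r)$.

By Lemma \ref{green}, $\phi_r$ and $\phi_\infty$ are bounded in $E_2$. So
$(1-\beta_r)\phi_r$ and $(1-\beta_r)\phi_\infty$ are $O(1/r)$ in $E_1$. On
$V(\infty)$ we have
\[
\beta_r(\phi_r-\phi_\infty)=
G_\xi\bigl[\beta_r(\zeta_r-\zeta_\infty)
+\rho(d\beta_r)(\phi_r-\phi_\infty)\bigr],
\]
and this too is $O(1/r)$ in $E_1$. Thus $\F_r-\F_\infty=O(1/r)$.

The second derivatives of $\F_r$ are bounded independently of $r$. Indeed,
$\F_r$ is composed of $G_\xi$, uniformly bounded multilinear maps, and the
term
\[
\bigl(f'(u+e_z)-f'(u)\bigr)\mu=e_z\,\mu\int_0^1f''(u+te_z)\,dt,
\]
in which $r^2e_z$ is a uniformly bounded quadratic function of $\psi$.
Taylor's formula with step $r^{-1/2}$, applied on a slightly larger set,
now gives $d\F_r-d\F_\infty=O(r^{-1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{gluing}}

By \eqref{bound}, all solutions with $\xi\in L_Z$, for all $r\le\infty$,
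have $\xi$ in one compact arc of the closure of $L_Z$. This arc lies in
the strip $|\ell|<1$ and misses $\Sigma$. By properness and
transversality, $\bd^{-1}(L_Z)$ is finite.

Let $(\xi,0,\psi)$ represent one of its points. Choose a bounded complex
linear functional on $E_1$ with value $1$ at $\psi$, and let $E'$ be the
real hyperplane on which this functional is real. Near $\psi$, the
hyperplane $E'$ is a slice for the action of $U(1)$. Since $\M_V^*$ is cut
out transversally and $\bd$ is transverse to $L_Z$, the restriction of
$\F_\infty$ to $L_Z\times\R\times E'$ has invertible derivative at
$(\xi,0,\psi)$.

By Proposition \ref{convergence} and the inverse function theorem, for
large $r$ the restriction of $\F_r$ has exactly one zero in a fixed
neighbourhood of this point. The zero converges to $(\xi,0,\psi)$, and the
derivative there is invertible. By Proposition \ref{reduction} it is a
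non-degenerate irreducible monopole on $Z(r)$. Distinct points of
$\bd^{-1}(L_Z)$ give distinct monopoles.

Suppose that there were further irreducible monopoles $(\xi_n,\psi_n)$ for
a sequence $r_n\to\infty$. We may assume that $\xi_n$ converges. Apply
\eqref{bound} and Lemma \ref{compact}, with
$\Phi_n=\F_{r_n}(\xi_n,0,\cdot)$. A subsequence converges to a point of
$\bd^{-1}(L_Z)$, since the end points of $L_Z$ are not in the image of
$\bd$. After a change of phase, the subsequence enters one of the
neighbourhoods above. This contradicts uniqueness.

Finally, a reducible solution of \eqref{reduced} has $Q=0$, and hence
$u=0$. So there is exactly one on $Y$, exactly one on $Y_1$, and none on
$Y_0$. At such a solution $\dot Q=0$, and the linearization of the second
equation gives $\dot u=0$, hence $\dot\xi=0$. Since $\xi\notin\Sigma$,
Proposition \ref{convergence} shows that for large $r$ the linearization
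of the first equation gives $\dot\psi=0$. So the reducibles are
non-degenerate as well. \qed

\section{The sawtooth and the proof of Theorem \ref{main}}

Fix $b$ as in Theorem \ref{structure}. The image of $\bd$ is closed in
$\R^2\setminus(\Theta\cup\Sigma)$, is bounded in the $u$ direction, and
misses the points $(2k,\pm1)$. So for some $0<\delta<\frac14$ the closed
squares
\[
U_k^\pm=\{\,|u-2k|\le\delta,\ |v\mp1|\le\delta\,\},\qquad k\in\Z,
\]
miss both $\Sigma$ and the image of $\bd$. By Sard's theorem, choose
$\eta\in(0,\delta/2)$ to be a regular value of $u\circ\bd$. The curves
\eqref{lines} for $Y_1$ and for each $(Y_0,\s_k)$ now satisfy the
hypotheses of Theorem \ref{gluing}.

For $0\le\epsilon\le\eta/2$ consider the segments
\[
I_k=\{v=u-2k-1,\ |v|\le1\},\qquad
J_k^\epsilon=\{u=u_k-\epsilon v,\ |v|\le1\}.
\]
The segment $I_k$ rises from $U_k^-$ to $U_{k+1}^+$, and $J_k^\epsilon$
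falls from $U_k^+$ to $U_k^-$. The translates $I_k+(0,2k+2)$ tile the line
$L_{Y_1}$, so Theorem \ref{structure}(a) gives
\begin{equation}\label{rise}
\bigsqcup_k\bd^{-1}(I_k)\cong\bd^{-1}(L_{Y_1}).
\end{equation}
The segments $J_k^\epsilon$ lie in the region where $\bd$ is proper, and
their end points lie in the squares. Only finitely many $k$ can meet the
image, and $\bd$ is transverse to each $J_k^0$. We may therefore fix a
small $\epsilon>0$ such that, for every $k$, the map $\bd$ is transverse
to $J_k^\epsilon$ and
\begin{equation}\label{fall}
\bd^{-1}(J_k^\epsilon)\cong\bd^{-1}(J_k^0).
\end{equation}

Keep the parts of the segments
$\dots,I_{k-1},J_k^\epsilon,I_k,\dots$ on which $|v|\le1-\delta$. Since
$\eta+\epsilon<\delta$, they are graphs over disjoint intervals of the
$u$-axis, which occur in this order. Join consecutive pieces inside the
squares by arcs with $|v|<1$, so as to obtain the graph of a smooth
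function, and use congruent arcs for all $k\ne0$. Take this function to be
$f'$. Then $|f'|<1$ and $f''$ is bounded.

Outside the squares, the graph $L_Y$ coincides with the union of the
segments, so it is transverse to $\bd$. Since $\epsilon<\eta$, it crosses
the axis $u=0$ inside $U_0^+$, so it misses $\Sigma$. Hence
Theorem \ref{gluing} applies to $Y$ as well.

By \eqref{bound}, both $\M_{Y_0}(\s_k)$ and $\bd^{-1}(J_k^0)$ are empty
for $k$ outside a finite set which does not depend on $r$. So a single
large $r$ serves for all the manifolds and $\spinc$ structures.
Theorem \ref{gluing}, with \eqref{rise} and \eqref{fall}, gives
\[
\M^*_{Y,\mu}\cong\bd^{-1}(L_Y)
=\bigsqcup_k\bd^{-1}(I_k)\sqcup\bigsqcup_k\bd^{-1}(J_k^\epsilon)
\cong\M^*_{Y_1}\sqcup\bigsqcup_k\M^*_{Y_0}(\s_k),
\]
and shows that all the monopoles are non-degenerate. We saw in section 4.2
that $Y$ and $Y_1$ have one reducible each and that $Y_0$ has none.
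Matching the two reducibles completes the proof of Theorem \ref{main}. \qed

\begin{Rem}
The form $b$ may be cut off at any $r'\le r$ instead of at $r$. The error
in Proposition \ref{convergence} is then $O(1/r')$, and the rest of the
argument is unchanged. Fixing a large $r'$, we obtain Theorem \ref{main}
for all $r\ge r'$, with a compactly supported perturbation that does not
depend on $r$.
\end{Rem}

\end{document}
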